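\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}_V}
\newcommand{\re}{\mathbf{e}}
\newcommand{\lee}{\tilde{\mathbf{e}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tphi}{\tilde\varphi}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
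\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{A short proof of the Baik--Wang theorems on Hermitian matrix models with a spiked external source of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Wang found the limiting laws of the top eigenvalues of a Hermitian matrix model with a regular analytic potential and an external source of fixed rank. We give a short proof of all their theorems: the reduction to rank one, the sub-critical and super-critical laws, the continuous transition, and the two jump transitions. The potential need not be convex, and the equilibrium measure may be supported on several intervals. The only deep input is the standard asymptotics of two consecutive orthogonal polynomials; the rank one theory is not assumed. All the determinants that occur in the limit are shown to be nonzero by one contour integral. We also correct a sign in the weights of the jump transition at the critical value.
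\end{abstract}

\section{Introduction}

Let $V$ be a real analytic function on $\R$ with $V(x)/|x|\to+\infty$ as $|x|\to\infty$. Given distinct nonzero real numbers $\ba=(a_1,\dots,a_r)$, equip the $d\times d$ Hermitian matrices with the probability density
\begin{equation}\label{eq:model}
 \frac1Z e^{-n\Tr(V(M)-\mathbf AM)},\qquad \mathbf A=\diag(a_1,\dots,a_r,0,\dots,0).
\end{equation}
This is the \emph{spiked model of rank $r$}. We ask how its top eigenvalues behave when $d=n\to\infty$ and $r$ is fixed.

In the complex Wishart and Gaussian cases the answer is the phase transition of Baik, Ben Arous and P\'ech\'e \cite{BBP,Peche}: once some $a_k$ passes a critical value, an eigenvalue moves continuously away from the edge of the spectrum. Baik and Wang treated general potentials, for $r=1$ in \cite{BW1} and for all $r$ in \cite{BW2}. They proved that the Gaussian laws are universal, and that for non-convex $V$ the eigenvalues can also jump. Independently, Bertola, Buckingham, Lee and Pierce \cite{BBLP1,BBLP2} used a $3\times3$ Riemann--Hilbert problem to study one repeated source eigenvalue, whose multiplicity may grow with $n$.

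The proof in \cite{BW2} starts from the rank one asymptotics of \cite{BW1}, extends them to sub-leading order, and inserts them into a ratio of degenerate determinants. A further family of Riemann--Hilbert problems is solved to show that the limiting denominators do not vanish. Here we prove the same theorems without these steps. The theorems below are those of \cite{BW2}, with the same numbering.

\subsection{An algebraic formula}

For a measurable set $E\subset\R$ and $s\in\C$, put $\nu:=1-s\chi_E$. If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $M$, let
\begin{equation}\label{eq:gen}
 \cE_d(\ba;E;s):=\mathbb E\prod_{j=1}^d\nu(\lambda_j)=\sum_{i\ge0}(1-s)^i\,\mathbb P(\text{$E$ contains exactly $i$ eigenvalues}).
\end{equation}
We write $\cE_d(E;s)$ for this quantity when $\mathbf A=0$, and $\bar\cE_d(\ba;E;s):=\cE_d(\ba;E;s)/\cE_d(E;s)$. Set
\[
 w:=e^{-nV},\qquad \langle f,h\rangle:=\int_\R fhw\,dx,\qquad \langle f,h\rangle_\nu:=\langle \nu f,h\rangle .
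\]
Let $p_0,p_1,\dots$ be the orthonormal polynomials for $w$, and let $\Gamma_j(a):=\langle p_j,e^{nax}\rangle$.

\begin{thm}\label{thm:alg}
If $\cE_{n-j+1}(E;s)\ne0$ for $j=1,\dots,r$, then
\[
 \bar\cE_n(\ba;E;s)=\frac{\det[\Gamma_{n-j}(a_k)\,\bar\cE_{n-j+1}(a_k;E;s)]_{j,k=1}^r}{\det[\Gamma_{n-j}(a_k)]_{j,k=1}^r}.
\]
\end{thm}

We work with a version of this identity in which the basis is free. Let $\cP_d$ be the space of polynomials of degree less than $d$, and let $K_d$ be the orthogonal projection of $L^2(w)$ onto $\cP_d$. Define the operator $S_d:=1-sK_d\chi_E$ on $\cP_d$.

\begin{prop}\label{prop:alg}
We have $\cE_d(E;s)=\det S_d=\det(1-s\chi_EK_d\chi_E)$. Suppose that this number is nonzero. Let $q_1,\dots,q_r$ be any basis of $\cQ:=\operatorname{span}(p_{d-r},\dots,p_{d-1})$, and let $P_j:=S_d^{-1}q_j$. Then
\begin{equation}\label{eq:ratio}
 \bar\cE_d(\ba;E;s)=\frac{\det[L_j(a_k;s)]_{j,k=1}^r}{\det[L_j(a_k;0)]_{j,k=1}^r},\qquad L_j(a;s):=\langle P_j,e^{nax}\rangle_\nu .
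\end{equation}
\end{prop}

\subsection{Conditions on $V$ and notation}

We assume that $V$ is regular in the sense of \cite{DKMVZ}. Thus the equilibrium measure $\Psi(x)dx$ lives on a union $J$ of $N+1$ open intervals, $\Psi$ is positive on $J$ and vanishes like a square root at each endpoint, and the variational inequality is strict off $\bar J$. Put $\lee:=\inf J$, $\re:=\sup J$, and
\[
 \beta:=\Big(\lim_{x\uparrow\re}\frac{\pi\Psi(x)}{\sqrt{\re-x}}\Big)^{2/3},\qquad g(z):=\int_J\log(z-x)\Psi(x)\,dx,\qquad \theta:=\tfrac12V-g.
\]
Adding a constant to $V$ does not change the model, so we assume $\theta(\re)=0$. Then $\Re\theta=0$ on $J$ and $\theta>0$ on $(\re,\infty)$. The function $f:=(\frac32\theta)^{2/3}$ is conformal near $\re$, with $f'(\re)=\beta$. In particular $\frac12V'(\re)=g'(\re)>0$.

Following \cite{BW1}, define for $a>0$
\[
 \bG(z;a):=g(z)-V(z)+az,\qquad \bH(z;a):=-g(z)+az=\bG(z;a)+2\theta(z).
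\]
Their second derivatives do not depend on $a$. The function $\bH$ is strictly convex on $[\re,\infty)$. Its minimizer $c(a)$ solves $g'(c)=a$ if $a<\frac12V'(\re)$, and equals $\re$ otherwise. The \emph{critical value} is
\[
 a_c:=\inf\{a>0:\ \Xi(a)>0\},\qquad \Xi(a):=\max_{x\ge c(a)}\bG(x;a)-\bH(c(a);a).
\]
A \emph{maximizer} will mean a point at which this maximum of $\bG$ is attained. Let $\cJ$ be the set of $a\ge a_c$ with more than one maximizer. For the other $a\ge a_c$ we denote the maximizer by $x_0(a)$. Finally, for $T\in\R$ let
\[
 I_n^T:=\Big[\re+\frac{T}{\beta n^{2/3}},\infty\Big),\qquad J_n^T(x_*):=\Big[x_*+\frac{T}{\sqrt{-n\bG''(x_*)}},\infty\Big).
\]

\subsection{Statement of the limit theorems}

In what follows $T\in\R$ is fixed, and $\alpha_1,\dots,\alpha_r$ are fixed distinct real numbers. Each limit is taken as $n\to\infty$ and is uniform in a disc $|s|\le s_0$ with $s_0>1$. By \eqref{eq:gen} and Cauchy's formula at $s=1$, it therefore gives the limit of the probability that $E$ contains fewer than $j$ eigenvalues. This is the law of the $j$th largest eigenvalue, the form in which some of the results appear in \cite{BW2}.

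\subsubsection{Sub-critical case}

Let $K_{\Ai}(\xi,\xi')=\int_0^\infty\Ai(\xi+y)\Ai(\xi'+y)dy$ be the Airy kernel, and let $F_0(T;s):=\det(1-sK_{\Ai})_{L^2(T,\infty)}$.

\begin{thm}\label{thm:sub}
If $a_1,\dots,a_r\in(0,a_c)$ are fixed, then $\cE_n(\ba;I_n^T;s)\to F_0(T;s)$.
\end{thm}

\subsubsection{Super-critical case}

With $\Delta(t):=\prod_{i<j}(t_j-t_i)$, set
\begin{equation}\label{eq:Gk}
 G_k(T;\alpha;s):=\frac{\int_{\R^k}\Delta(t)\det[e^{\alpha_jt_i}]\prod_i e^{-t_i^2/2}(1-s\chi_{[T,\infty)}(t_i))\,dt}{\int_{\R^k}\Delta(t)\det[e^{\alpha_jt_i}]\prod_ie^{-t_i^2/2}\,dt}.
\end{equation}
This is \eqref{eq:gen} for the $k\times k$ GUE with source $\alpha$. We write $G_k(T;s)$ for the case of no source, in which $\det[e^{\alpha_jt_i}]$ is replaced by $\Delta(t)$, and we put $G_0:=1$.

\begin{thm}[separated source eigenvalues]\label{thm:sep}
Let $a_1>\dots>a_r>0$ be fixed, with $a_k>a_c$ for $k\le p$ and $a_k<a_c$ for $k>p$. Assume that $a_k\notin\cJ$ and $\bG''(x_0(a_k))\neq0$ for $k\le p$. Then
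\begin{align*}
 \cE_n(\ba;J_n^T(x_0(a_k));s)&\to(1-s)^{k-1}G_1(T;s),\qquad k=1,\dots,p,\\
 \cE_n(\ba;I_n^T;s)&\to(1-s)^pF_0(T;s).
\end{align*}
\end{thm}

\begin{thm}[clustered source eigenvalues]\label{thm:cluster}
Let $a>a_c$, $a\notin\cJ$ and $\bG''(x_0(a))\ne0$. If $a_k=a+\alpha_k\sqrt{-\bG''(x_0(a))/n}$, then $\cE_n(\ba;J_n^T(x_0(a));s)\to G_r(T;\alpha;s)$.
\end{thm}

The two jump transitions share some notation. Each involves a number $a$, two points $\re<z_1<z_2$, and two numbers $\mu_1,\mu_2>0$. Fix $m\in\{1,\dots,r\}$ and let
\begin{equation}\label{eq:jumpscale}
 a_k=a'+\frac{\alpha_k}{n},\qquad a':=a-\frac{\log(\kappa_mn^{r-2m+1})}{n(z_2-z_1)},\qquad \kappa_\ell:=\frac{(r-\ell)!}{(\ell-1)!}\,\frac{\mu_1^{r-\ell+1/2}}{\mu_2^{\ell-1/2}} .
\end{equation}
For $\R^r$-valued functions $h_1,h_2$ define
\[
 D_\ell(h_1,h_2):=\det\big[h_1(z_1),h_1'(z_1),\dots,h_1^{(r-\ell-1)}(z_1),\ h_2(z_2),h_2'(z_2),\dots,h_2^{(\ell-1)}(z_2)\big].
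\]
With $\bv(z):=(e^{\alpha_k(z-z_1)})_{k=1}^r$, put
\begin{equation}\label{eq:p}
 \pr(h_1,h_2):=\frac{|D_{m-1}(h_1,h_2)D_{m-1}(\bv,\bv)|}{|D_{m-1}(h_1,h_2)D_{m-1}(\bv,\bv)|+|D_m(h_1,h_2)D_m(\bv,\bv)|}.
\end{equation}
When $N=0$ we use the vectors $\mathcal M,\tilde{\mathcal M}$ with entries, for $j=1,\dots,r$,
\begin{equation}\label{eq:M}
 \mathcal M_j:=\frac{\gamma+\gamma^{-1}}2\rho^{j},\quad \tilde{\mathcal M}_j:=\frac{\gamma+\gamma^{-1}}2\rho^{1-j},\qquad \gamma:=\Big(\frac{z-\lee}{z-\re}\Big)^{1/4},\quad\rho:=\frac{\gamma-\gamma^{-1}}{\gamma+\gamma^{-1}}.
\end{equation}

\begin{thm}[secondary critical case]\label{thm:second}
Let $N=0$. Suppose that $a>a_c$ has exactly two maximizers $z_1<z_2$, and that $\mu_i:=-\bG''(z_i)\neq0$. Let the $a_k$ be given by \eqref{eq:jumpscale}. Then $\pr:=\pr(\mathcal M,\mathcal M)$ lies in $(0,1)$, and
\begin{align*}
 \cE_n(\ba;J_n^T(z_2);s)&=\pr\,G_{m-1}(T;s)+(1-\pr)G_m(T;s)+o(1),\\
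 \cE_n(\ba;J_n^T(z_1);s)&=\pr\,(1-s)^{m-1}G_{r-m+1}(T;s)+(1-\pr)(1-s)^mG_{r-m}(T;s)+o(1).
\end{align*}
\end{thm}

\subsubsection{Critical case}

For $u\in\C$ let
\begin{equation}\label{eq:Cu}
 C_u(\xi):=\frac1{2\pi}\int\frac{e^{iz^3/3+i\xi z}}{u+iz}\,dz=e^{u^3/3-u\xi}-\int_0^\infty e^{uy}\Ai(\xi+y)\,dy .
\end{equation}
The contour runs from $\infty e^{5\pi i/6}$ to $\infty e^{\pi i/6}$ below the pole. The second expression follows on moving it above the pole. With the resolvent taken in $L^2(T,\infty)$, define
\begin{align*}
 F_1(T;u;s)&:=F_0(T;s)\Big(1-s\int_T^\infty C_u\cdot(1-sK_{\Ai})^{-1}\!\Ai\ d\xi\Big),\\
 F_r(T;u_1,\dots,u_r;s)&:=\frac{F_0(T;s)}{\Delta(u)}\det\Big[(u_k+\partial_T)^{j-1}\frac{F_1(T;u_k;s)}{F_0(T;s)}\Big]_{j,k=1}^r .
\end{align*}

\begin{thm}[continuous transition]\label{thm:cont}
Suppose that $a_c=\frac12V'(\re)$ and $a_c\notin\cJ$. If $a_k=a_c+\beta\alpha_kn^{-1/3}$, then $\cE_n(\ba;I_n^T;s)\to F_r(T;-\alpha_1,\dots,-\alpha_r;s)$.
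\end{thm}

\begin{thm}[jump transition]\label{thm:jump}
Let $N=0$. Suppose that $a_c<\frac12V'(\re)$, $a_c\notin\cJ$ and $\bG''(x_0(a_c))\ne0$. Let the $a_k$ be given by \eqref{eq:jumpscale} with $a=a_c$, $z_1=c(a_c)$, $z_2=x_0(a_c)$, $\mu_1=\bH''(z_1)$ and $\mu_2=-\bG''(z_2)$. Then $\pr:=\pr(\tilde{\mathcal M},\mathcal M)$ lies in $(0,1)$, and
\begin{align*}
 \cE_n(\ba;J_n^T(z_2);s)&=\pr\,G_{m-1}(T;s)+(1-\pr)G_m(T;s)+o(1),\\
 \cE_n(\ba;I_n^T;s)&=\big(\pr\,(1-s)^{m-1}+(1-\pr)(1-s)^m\big)F_0(T;s)+o(1).
\end{align*}
\end{thm}

\begin{rmk}\label{rmk:multi}
As noted in \cite{BW2}, Theorems \ref{thm:second} and \ref{thm:jump} remain true for $N>0$, with a weight $\pr$ that depends quasi-periodically on $n$ and stays in a compact subset of $(0,1)$. We prove this too.
\end{rmk}

\begin{rmk}\label{rmk:sign}
In the arXiv version of \cite{BW2}, the weights \eqref{eq:p} are written without absolute values. This makes no difference in Theorem \ref{thm:second}, nor in Theorem \ref{thm:jump} when $r-m$ is even. When $r-m$ is odd, the two products in Theorem \ref{thm:jump} have opposite signs, and the absolute values are needed. See Section \ref{sec:jump}. The proof of that theorem is omitted in \cite{BW2}. Also, our $\kappa_m$ is $K_m^{r-2m+1}$ in the notation of \cite{BW2}, so \eqref{eq:jumpscale} makes sense for $r=2m-1$ as well.
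\end{rmk}

\subsection{Comments on the proofs and plan of the paper}

Two observations shorten the argument.

First, we write each entry $L_j(a;s)$ of \eqref{eq:ratio} as an exact contour integral, in which $a$ appears only through $e^{naz}$. The Fredholm resolvent then only perturbs the amplitude of this integral, and away from the edge the perturbation tends to zero. When the $a_k$ cluster, Andr\'eief's identity produces the cancellations in the determinant, so no sub-leading expansion is needed. The denominator is the case $s=0$ of the numerator.

Second, we do not compute the limiting determinants. The limiting amplitudes form an $r$-dimensional space of pairs $(\varphi,\tphi)$, and the jump of $\varphi\tphi$ across $J$ is a constant times $|\varphi|^2$. Hence $\varphi\tphi$ cannot have $r$ zeros to the right of $J$. This gives all the non-vanishing statements. With the zeros placed at the edge, it also gives the basis needed for the continuous transition.

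Several ingredients are borrowed. The contour splitting \eqref{eq:split} and the calculus in Lemma \ref{lem:GH} come from \cite{BW1}. Proposition \ref{prop:alg} is a rearrangement of \cite[Lemma 8.1]{BW2}, which rests on a kernel formula of Baik \cite{Baik09}. Our direct proof uses a block triangular moment matrix, as does the recent derivation of that formula in \cite{GKM}. The modified weight $\nu w$ appears in \cite{BW3}, where Theorem \ref{thm:alg} is derived from the discrete KP hierarchy, and its relation to the resolvent is in \cite{BS}. Formula \eqref{eq:dress} is of the kind familiar for integrable operators \cite{IIKS}, and the positivity argument is a variant of Zhou's vanishing lemma \cite{Zhou}. The functions $\xi^i\Ai$ and $\xi^i\Ai'$ play the same role in \cite[Section 6]{BW2} as here. The identity in Section \ref{sec:Airydet} is due to Baik \cite{Baik06}; we reprove it by differentiating in $T$, in the manner of \cite{TW}. All of these are proved below. Apart from classical identities and standard facts on Airy functions, we quote only the results of \cite{DKMVZ} listed in Section \ref{sec:OP}.

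Section \ref{sec:prelim} contains preliminaries, and Sections \ref{sec:sep}--\ref{sec:cont} prove the limit theorems. The non-vanishing statement is proved in Section \ref{sec:nonvan} and the algebraic identities in Section \ref{sec:alg}. Neither of these two sections uses Sections \ref{sec:sep}--\ref{sec:cont}.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:alg} we take $d=n$ and write $K=K_n$ and $\chi=\chi_E$. The set $E$ is either $I_n^T$ or a half-line $[t_n,\infty)$ with $\lim t_n>\re$. The norm of $L^2(w)$ is $\|\cdot\|$. The letters $C,\delta,\epsilon$ denote positive constants independent of $n$ and $s$.

\subsection{Orthogonal polynomials}\label{sec:OP}

For a polynomial $P$ let
\[
 \cC P(z):=\int_\R\frac{P(x)w(x)}{z-x}\,dx,\qquad \cC_\nu P(z):=\int_\R\frac{P(x)\nu(x)w(x)}{z-x}\,dx .
\]
Let $k_j$ be the leading coefficient of $p_j$. Put $\bp:=(p_n/k_n,\ k_{n-1}p_{n-1})^t$, and let $Y$ be the $2\times2$ matrix $(\bp,\cC\bp)$. If $[\cdot,\cdot]$ denotes the determinant of two columns, the Christoffel--Darboux formula reads $K(x,y)=[\bp(x),\bp(y)]/(x-y)$.

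We use the edge variables
\[
 \tau:=\beta n^{2/3},\qquad \xi:=\tau(z-\re),\qquad \eta:=n^{2/3}f(z).
\]
Thus $\frac23\eta^{3/2}=n\theta$, and $\eta\to\xi$ for fixed $\xi$. Let $\sigma_3=\diag(1,-1)$ and
\[
 \Phi:=\begin{pmatrix}\Ai&\mathfrak a\\ \Ai'&\mathfrak a'\end{pmatrix},\qquad \mathfrak a:=\pi(\Bi\mp i\Ai)\ \text{ for }\pm\Im\eta>0,\qquad \bB:=\frac1{2\sqrt\pi}\begin{pmatrix}1&2\pi\\-1&2\pi\end{pmatrix}.
\]
Then $\det\Phi=1$ and $\Phi(\eta)e^{\frac23\eta^{3/2}\sigma_3}=O((1+|\eta|)^{1/4})$.

The following is the outcome of the steepest descent analysis in \cite[Section 4]{DKMVZ}, conjugated by a constant diagonal matrix. For (A) see also \cite{KM}.

\begin{enumerate}[label=(\Alph*)]
\item For each $\Omega\in(\R/2\pi\mathbb Z)^N$ there is a matrix function $\bN(z;\Omega)$, analytic in $z\notin[\lee,\re]$ and jointly continuous in $(z,\Omega)$, with $\bN(\infty)=I$, $\det\bN=1$ and $\bN(\bar z)=\overline{\bN(z)}$. It is $O(|z-b|^{-1/4})$ at each endpoint $b$ of $J$. Elsewhere it has continuous boundary values, and
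\begin{equation}\label{eq:jumpN}
 \bN_+=\bN_-\begin{pmatrix}0&-2\pi i\\ \frac1{2\pi i}&0\end{pmatrix}\ \text{ on }J,\qquad \bN_+=\bN_-e^{-i\Omega_j\sigma_3}\ \text{ on the $j$th gap}.
\end{equation}
\item There is $\Omega^V$ such that $Ye^{-ng\sigma_3}=\bN(z;n\Omega^V)+O(1/n)$. This holds uniformly for $|\Im z|\ge1$ and on compact subsets of $\C\setminus[\lee,\re]$, with either boundary value on the real line.
\item On every sufficiently small disc $U$ centered at $\re$,
\[
 Ye^{-nV\sigma_3/2}=\bE_n(z)\,n^{\sigma_3/6}\,\Phi(\eta),\qquad \bE_n=\bN(z;n\Omega^V)\bB^{-1}f^{\sigma_3/4}+O(1/n).
\]
Here $\bE_n$ and its leading term are analytic in $U$, real on $U\cap\R$, and bounded uniformly in $n$, and $\det\bE_n=1$.
\end{enumerate}

It suffices to show that every subsequence of $n$ has a further subsequence along which the theorems hold. \emph{We therefore assume that $n\Omega^V\to\Omega$}, and write $\bN=\bN(\cdot\,;\Omega)$ and $\bE=\lim\bE_n=\bN\bB^{-1}f^{\sigma_3/4}$.

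For functions of one or two points, with edge variables $\xi$ and $\xi'$, we write $X\prec X'$ if $|X|\le C(1+|\xi|+|\xi'|)^C|X'|$. Any power of $n$ is $\prec1$ when one of the points lies outside $U$. Let $\cR:=(U\cap\R)\cup[\re,\infty)$. On $\cR$ we have
\begin{equation}\label{eq:decay}
 |e^{ng}|w^{1/2}=|e^{-n\theta}|\le Ce^{-\delta\max(\xi,0)},
\end{equation}
because $\theta(x)\ge\delta\min\{(x-\re)^{3/2},x-\re\}$ for $x\ge\re$. In the variable $\xi$, the projection $K$ has kernel $\hat K(\xi,\xi'):=\tau^{-1}K(x,x')\sqrt{w(x)w(x')}$ with respect to Lebesgue measure.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item On $\cR$ we have $\bp\prec n^{1/6}e^{ng}$ and $K(x,x)\prec\tau e^{2ng}$. On each half-plane $\Re z\ge\re+\delta$ we have $\bp=O(|e^{ng}|)$ and $K(z,\bar z)=O(|e^{2ng}|)$.
\item If $x\in\cR$, $|z-x|\ge1/\tau$, and $z$ lies in $U$ or in a set on which (B) holds, then
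\[
 [\cC\bp(z),\bp(x)]/(z-x)\prec\tau e^{ng(x)-ng(z)}.
\]
\item We have $\hat K\to K_{\Ai}$ pointwise and in Hilbert--Schmidt norm on $L^2(T,\infty)$. There is $s_0>1$ such that $(1-s\chi K\chi)^{-1}$ is uniformly bounded for $|s|\le s_0$ and large $n$. Moreover $\cE_n(E;s)$ tends to $F_0(T;s)$ if $E=I_n^T$, and to $1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\hat\bp:=\bp e^{-ng}$ is analytic off $[\lee,\re]$, including at infinity. By (B) and the maximum principle, $\hat\bp$ and $\hat\bp'$ are bounded on the half-plane. Also $K(z,\bar z)=|e^{2ng}|[\hat\bp(z),\hat\bp(\bar z)]/(z-\bar z)$. This proves (a) outside $U$. Inside $U$, (C) gives $Ye^{-ng\sigma_3}\prec n^{1/6}$. Hence (b) holds unless both points lie in $U$.

For $z,x\in U$, the determinant of the $i$th column of $Ye^{-nV\sigma_3/2}$ at $z$ and its first column at $x$ equals
\[
 \big[\Phi_i(\eta),\ n^{-\sigma_3/6}\bE_n(z)^{-1}\bE_n(x)n^{\sigma_3/6}\,\Phi_1(\eta')\big]=\big[\Phi_i(\eta),\ (I+O(n^{-1/3}|\xi-\xi'|))\Phi_1(\eta')\big],
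\]
where $\Phi_1,\Phi_2$ are the columns of $\Phi$. The case $i=2$ gives the rest of (b). The case $i=1$ gives the rest of (a), and also $\hat K\to K_{\Ai}$ pointwise.

Now $|\hat K(\xi,\xi')|^2\le\hat K(\xi,\xi)\hat K(\xi',\xi')$. By (a), \eqref{eq:decay} and dominated convergence, the kernels converge on $L^2(T,\infty)$ in Hilbert--Schmidt norm, and their traces converge. Hence so do the Fredholm determinants. The Airy operator on $L^2(T,\infty)$ has norm less than $1$, which gives $s_0$. For the other sets $E$, the trace of $\chi K\chi$ tends to $0$.
\end{proof}

\subsection{The limit of the space $\cQ$}\label{sec:W}

By the three-term recurrence, we can write each $q\in\cQ$ as $q=A\bp$, where $A$ is a row of two polynomials of degree less than $r$ that depends linearly on $q$. As a function of $x$, the quotient $(A(z)-A(x))/(z-x)$ has degree less than $n-1$, so it is orthogonal to $\bp$. Therefore
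\begin{equation}\label{eq:AY}
 (q,\cC q)=AY .
\end{equation}
Let $\cW=\cW(\Omega)$ be the space of pairs $(\varphi,\tphi)=A\bN$ with $\varphi(\infty)=0$, where $A$ is a row of two real polynomials of degree less than $r$.

\begin{prop}\label{prop:nonvan}
The space $\cW$ has dimension $r$. A pair $(\varphi,\tphi)\in\cW$ is zero if either
\begin{enumerate}[label=(\alph*)]
\item $\varphi\tphi$ has at least $r$ zeros in $(\re,\infty)$, counted with multiplicity, or
\item $\varphi\tphi=O(|z-\re|^{r-1/2})$ as $z\to\re$.
\end{enumerate}
If $N=0$, the pairs $(\mathcal M_j,2\pi\tilde{\mathcal M}_j)$, $j=1,\dots,r$, form a basis of $\cW$.
\end{prop}

Choose a real basis $q_j=A_{j,n}\bp$ of $\cQ$ for which the coefficient vectors of the $A_{j,n}$ are orthonormal in $\R^{2r}$. After passing to a further subsequence, $A_{j,n}\to A_j$, and the $A_j$ are independent. By \eqref{eq:AY} and (B),
\begin{equation}\label{eq:qlimit}
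 (e^{-ng}q_j,\ e^{ng}\cC q_j)\to(\varphi_j,\tphi_j):=A_j\bN
\end{equation}
locally uniformly off $[\lee,\re]$. The function $e^{-ng}q_j$ is analytic at infinity and vanishes there, so the same is true of $\varphi_j$. Thus the pairs $(\varphi_j,\tphi_j)$ form a basis of $\cW$. We use these $q_j$ in Sections \ref{sec:sep}--\ref{sec:jump}.

\subsection{An integral formula for $L_j(a;s)$}

Let $q\in\cQ$ and $P=S_n^{-1}q$. Then
\begin{equation}\label{eq:Peq}
 P=q+sK\chi P,\qquad \chi P=(1-s\chi K\chi)^{-1}\chi q,\qquad \nu P=q+s(K-1)\chi P .
\end{equation}
Since $\frac{z-x}{z-y}=1+\frac{y-x}{z-y}$, the Christoffel--Darboux formula gives
\[
 (z-x)\int\frac{K(y,x)w(y)}{z-y}\,dy=1+[\cC\bp(z),\bp(x)].
\]
The Cauchy transform of the last identity in \eqref{eq:Peq} is therefore
\begin{equation}\label{eq:dress}
 \cC_\nu P(z)=\cC q(z)+s\int_E\frac{[\cC\bp(z),\bp(x)]}{z-x}\,P(x)w(x)\,dx .
\end{equation}

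For $c\in\R$ let $\Sigma_c$ be the positively oriented boundary of $\{\Re z<c,\ |\Im z|<R\}$. Here $R\ge1$ is fixed with $\log R>g(\max(c,\re))$. For $\Re a>0$ and real $x\ne c$,
\[
 \frac1{2\pi i}\int_{\Sigma_c}\frac{e^{naz}}{z-x}\,dz=e^{nax}\chi_{(-\infty,c)}(x).
\]
The singularity at $z=x=c$ is integrable, so Fubini's theorem yields
\begin{equation}\label{eq:split}
 L_j(a;s)=\frac1{2\pi i}\int_{\Sigma_c}\big(e^{ng}\cC_\nu P_j\big)\,e^{n\bH(z;a)}dz+\int_c^\infty\big(e^{-ng}P_j\big)\,\nu\,e^{n\bG(x;a)}dx .
\end{equation}
Suppose that $c\ge\re$ and $a>0$. On the vertical part of $\Sigma_c$, $\Re\bH$ strictly decreases with $|\Im z|$. On the two rays, $\Re\bH\le a\Re z-\log R$. So $\Re\bH$ has a strict maximum on $\Sigma_c$ at $z=c$, and it decays at least linearly along the rays.

\subsection{The functions $\bG$ and $\bH$}

\begin{lemma}\label{lem:GH}
We have $0<a_c\le\frac12V'(\re)$, and $\Xi(a)$ has the sign of $a-a_c$. The function $x_0$ is strictly increasing on $(a_c,\infty)\setminus\cJ$.
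\end{lemma}

\begin{proof}
If $a>\frac12V'(\re)$, then $\bG(\re)=\bH(\re)$ and $\bG'(\re)>0$, so $\Xi(a)>0$. If $a$ is small, then $c(a)$ is large, and $\bG(x;a)-\bH(c(a);a)\le2g(x)-V(x)+ax<0$ for $x\ge c(a)$. This gives the bounds on $a_c$.

Suppose that $x>c(a)$ and $\bG(x;a)\ge\bH(c(a);a)$. For $b>a$ and $c(b)\le y\le c(a)$ we then have
\begin{equation}\label{eq:mono}
 \bG(x;b)>\bH(c(a);b)\ge\bH(y;b)\ge\bG(y;b),
\end{equation}
and in particular $\Xi(b)>0$. Such an $x$ exists if $\Xi(a)>0$. It also exists if $\Xi(a)=0$ and $a<\frac12V'(\re)$, since then $\bG<\bH$ at $c(a)$. Hence $\Xi>0$ above $a_c$ and $\Xi<0$ below $a_c$, and $\Xi(a_c)=0$ by continuity.

Finally let $a_c<a<b$ and $x=x_0(a)$. Then $\bG(x;b)>\bG(y;b)$ for $c(b)\le y<x$. This follows from \eqref{eq:mono} if $y\le c(a)$, and from $\bG(x;a)\geq\bG(y;a)$ otherwise. Since $\bG'(x;b)=b-a>0$, we get $x_0(b)>x$.
\end{proof}

\section{Proof of Theorems \ref{thm:sub} and \ref{thm:sep}: separated source eigenvalues}\label{sec:sep}

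We first show that, away from the edge, the amplitudes in \eqref{eq:split} have the same limits for all $s$.

\begin{lemma}\label{lem:amp}
The following hold uniformly for $|s|\le s_0$.
\begin{enumerate}[label=(\alph*)]
\item On each half-plane $\Re z\ge\re+\delta$, the function $e^{-ng}P_j$ is bounded and converges locally uniformly to $\varphi_j$.
\item Let $c>\re$. On $\Sigma_c$ we have $e^{ng}\cC_\nu P_j=O((1+|z|)^r+|\Im z|^{-1/2})$. On a disc centered at $c$,
\[
 e^{ng}\cC_\nu P_j=\tphi_{j,n}+O(e^{-\delta n}|\Im z|^{-1/2}),
\]
where $\tphi_{j,n}$ is analytic in the disc and converges uniformly to $\tphi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(a) and \eqref{eq:decay}, both $\|\chi\bp\|$ and $\|\chi q_j\|$ are $O(n^{1/6}\tau^{-1/2})=O(n^{-1/6})$. By \eqref{eq:Peq}, so is $\|\chi P_j\|$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
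 |P_j(z)-q_j(z)|\le s_0K(z,\bar z)^{1/2}\|\chi P_j\| ,
\end{equation}
and (a) follows from Lemma \ref{lem:basic}(a) and \eqref{eq:qlimit}.

Let $D$ be a closed disc centered at $c$ and contained in $\Re z>\re$. The function $|\bp|^2w$ is uniformly bounded on $[\re+\delta,\infty)$, and $\int_\R|z-x|^{-2}dx=\pi/|\Im z|$. So the Cauchy--Schwarz inequality in \eqref{eq:dress} gives
\[
 e^{ng}(\cC_\nu P_j-\cC q_j)=O\big(n^{-1/6}(1+|\Im z|^{-1/2})\big)\qquad\text{on }\Sigma_c\cup D.
\]
With \eqref{eq:AY} and (B), this proves the bound on $\Sigma_c$. Next remove the jump across $D\cap\R$ by setting
\[
 \tphi_{j,n}(z):=e^{ng(z)}\cC_\nu P_j(z)-\int_{D\cap\R}\frac{e^{ng(x)}P_j(x)\nu(x)w(x)}{z-x}\,dx .
\]
This function is analytic inside $D$. By (a), the numerator of the integrand is $O(e^{-2n\theta(x)})$, so the integral is $O(e^{-\delta n}|\Im z|^{-1/2})$. Hence $\tphi_{j,n}-\tphi_j=o(1)|\Im z|^{-1/2}$ in $D$. Since $|\Im z|^{-1/2}$ is integrable on circles centered at $c$, Cauchy's formula gives uniform convergence on a smaller disc.
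\end{proof}

Fix $a>0$, excluding only the case $a=a_c=\frac12V'(\re)$. The \emph{leading points} of $a$ are the saddle point $c(a)$ if $a\le a_c$, and the maximizers if $a\ge a_c$. By Lemma \ref{lem:GH} they lie in $(\re,\infty)$, and the values of $\bH$ at the saddle point and of $\bG$ at the maximizers agree when both kinds occur. Call this value $\Lambda(a)$. To a leading point $z_*$ we attach the following data.
\begin{center}
\begin{tabular}{l|ccccc}
 & $z$ & $\bF$ & $\psi_{j,n}$ & $\psi_j=\lim\psi_{j,n}$ & $\nu_*$\\ \hline
 maximizer & $z_*+y$ & $\bG$ & $e^{-ng}P_j$ & $\varphi_j$ & $\nu$\\
 saddle point & $z_*+iy$ & $\bH$ & $\tphi_{j,n}/2\pi$ & $\tphi_j/2\pi$ & $1$
\end{tabular}
\end{center}
Apply \eqref{eq:split} with $c=c(a)$ if $c(a)>\re$. Otherwise take $c>\re$ to the left of all maximizers, with $\bH(c;a)<\Lambda(a)$. Outside small neighborhoods of the leading points, the real parts of both exponents are at most $\Lambda(a)-\delta$, and they decay at least linearly at infinity. Thus, for small $\epsilon$ and any sequence $b_n\to a$, Lemma \ref{lem:amp} gives
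\begin{equation}\label{eq:local}
 L_j(b_n;s)=\sum_{z_*}\int_{-\epsilon}^{\epsilon}\psi_{j,n}(z)\,\nu_*(z)\,e^{n\bF(z;b_n)}\,dy+O(e^{n(\Lambda(a)-\delta)}).
\end{equation}

In all our theorems $\mu:=|\bF''(z_*)|$ is positive. Put $\omega:=(n\mu)^{-1/2}$ and $y=\omega t$. For small $\epsilon$,
\begin{equation}\label{eq:gauss}
 e^{n(\bF(z;a)-\Lambda(a))}\to e^{-t^2/2},\qquad |e^{n(\bF(z;a)-\Lambda(a))}|\le e^{-t^2/4}.
\end{equation}
In the variable $t$, the factor $\nu_*$ tends to
\begin{equation}\label{eq:nuhat}
 \hat\nu_*(t)=\begin{cases}1&\text{at a saddle point, or at a maximizer $z_*<\lim(\min E)$},\\ 1-s\chi_{[T,\infty)}(t)&\text{at a maximizer with }E=J_n^T(z_*),\\ 1-s&\text{at a maximizer $z_*>\lim(\min E)$}.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:sub} and \ref{thm:sep}]
Each $a_k$ has one leading point $z_k$. By \eqref{eq:local} and dominated convergence,
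\[
 L_j(a_k;s)=\omega_ke^{n\Lambda(a_k)}\Big(\psi_j(z_k)\int_\R\hat\nu_k(t)e^{-t^2/2}dt+o(1)\Big).
\]
The maximizers among the $z_k$ are distinct by Lemma \ref{lem:GH}, and the saddle points are distinct because $g'(z_k)=a_k$. A linear relation among the rows of $[\psi_j(z_k)]$ would therefore give a nonzero pair in $\cW$ for which $\varphi\tphi$ has $r$ zeros. So $\det[\psi_j(z_k)]\ne0$ by Proposition \ref{prop:nonvan}(a), and \eqref{eq:ratio} gives
\[
 \bar\cE_n(\ba;E;s)\to\prod_{k=1}^r\frac1{\sqrt{2\pi}}\int_\R\hat\nu_k(t)e^{-t^2/2}dt .
\]
Since $x_0(a_1)>\dots>x_0(a_p)$, both theorems follow from \eqref{eq:nuhat} and Lemma \ref{lem:basic}(c).
\end{proof}

\section{Proof of Theorem \ref{thm:cluster}: clustered source eigenvalues}\label{sec:cluster}

Here and in the next section we use Andr\'eief's identity
\[
 \det\Big[\int f_jh_k\,d\mathsf m\Big]_{j,k=1}^r=\frac1{r!}\int\det[f_j(\zeta_i)]\det[h_k(\zeta_i)]\prod_{i=1}^rd\mathsf m(\zeta_i).
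\]
The entries $L_j(a_k;s)$ are $O(e^{n\Lambda(a)+o(n)})$. Hence the error term of \eqref{eq:local} changes their determinant by $O(e^{n(r\Lambda(a)-\delta/2)})$. This is negligible, because the prefactors below are of size $e^{nr\Lambda(a)+o(n)}$.

In Theorem \ref{thm:cluster} the only leading point is $z_*=x_0(a)$. With $\zeta_i=z_*+\omega t_i$ we have $n(a_k-a)(\zeta_i-z_*)=\alpha_kt_i$. The quotient $\det[\psi_{j,n}(\zeta_i)]/\Delta(\zeta)$ is a determinant of divided differences. So it is analytic and converges uniformly near $(z_*,\dots,z_*)$. The value of its limit at that point is
\[
 d_*:=\det\big[\varphi_j^{(i-1)}(z_*)/(i-1)!\big]_{i,j=1}^r,
\]
which is nonzero by Proposition \ref{prop:nonvan}(a). Andr\'eief's identity and \eqref{eq:gauss} give
\[
 \det[L_j(a_k;s)]=\frac{\omega^{r(r+1)/2}}{r!}\prod_ke^{n\bG(z_*;a_k)}\Big(d_*\int_{\R^r}\Delta(t)\det[e^{\alpha_kt_i}]\prod_i\hat\nu_*(t_i)e^{-t_i^2/2}\,dt+o(1)\Big).
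\]
The integral is the numerator of \eqref{eq:Gk}, and at $s=0$ it is the nonzero denominator. The theorem follows from \eqref{eq:ratio} and Lemma \ref{lem:basic}(c). \qed

\section{Proof of Theorems \ref{thm:second} and \ref{thm:jump}: the jump transitions}\label{sec:jump}

We allow any $N\ge0$. The leading points of $a$ are $z_1$ and $z_2$. Let $\omega_i=(n\mu_i)^{-1/2}$ and $B_k:=\prod_{i<k}i!$. The vector of limiting amplitudes at $z_2$ is $\varphi=(\varphi_j)$. At $z_1$ it is $\psi=\varphi$ in Theorem \ref{thm:second}, and $\psi=(\tphi_j/2\pi)$ in Theorem \ref{thm:jump}.

Write $e^{n\bF(z;a_k)}=e^{\alpha_kz}e^{n\bF(z;a')}$ in \eqref{eq:local}, and apply Andr\'eief's identity. Collect the terms in which $r-\ell$ variables $\zeta'$ are near $z_1$ and $\ell$ variables $\zeta''$ are near $z_2$. They give one integral, with the coefficient $1/((r-\ell)!\,\ell!)$. As in Section \ref{sec:cluster}, the quotients of the two determinants in the integrand by $\Delta(\zeta')\Delta(\zeta'')$ are bounded. For fixed rescaled variables $t_i$,
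\[
 \frac{\det[\psi_{j,n}(\zeta_i)]}{\Delta(\zeta')\Delta(\zeta'')}\to\frac{D_\ell(\psi,\varphi)}{B_{r-\ell}B_\ell},\qquad \frac{\det[e^{\alpha_k(\zeta_i-z_1)}]}{\Delta(\zeta')\Delta(\zeta'')}\to\frac{D_\ell(\bv,\bv)}{B_{r-\ell}B_\ell}.
\]
Near each $z_*$, the factor $e^{n(a'-a)(z-z_*)}=\exp(O(|t|n^{-1/2}\log n))$ does not affect dominated convergence. Recall also that $\int_{\R^k}\Delta(t)^2e^{-|t|^2/2}dt=(2\pi)^{k/2}k!\,B_k$. We obtain
\begin{equation}\label{eq:sum}
 \det[L_j(a_k;s)]=(2\pi)^{r/2}\prod_ke^{n\bF(z_1;a_k)}\ \sum_{\ell=0}^rW_\ell\big(X_\ell Z^{(1)}_{r-\ell}Z^{(2)}_\ell+o(1)\big),
\end{equation}
where
\[
 W_\ell:=\frac{\omega_1^{(r-\ell)^2}\omega_2^{\ell^2}}{B_{r-\ell}B_\ell}\,e^{\ell n(a'-a)(z_2-z_1)},\qquad X_\ell:=\varepsilon_\ell\,D_\ell(\psi,\varphi)D_\ell(\bv,\bv).
\]
Here $Z_k^{(i)}$ is the expectation of $\prod_j\hat\nu_i(t_j)$ in the $k\times k$ GUE. It equals $1$, $G_k(T;s)$ or $(1-s)^k$ in the three cases of \eqref{eq:nuhat}. The sign $\varepsilon_\ell$ is $1$ in Theorem \ref{thm:second}. In Theorem \ref{thm:jump} the variables $\zeta'$ run along a vertical line, and $\Delta(\zeta')^2$ contributes $\varepsilon_\ell=(-1)^{(r-\ell)(r-\ell-1)/2}$.

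By \eqref{eq:jumpscale},
\[
 \frac{W_\ell}{W_{\ell-1}}=\kappa_\ell\,n^{r-2\ell+1}e^{n(a'-a)(z_2-z_1)}=\frac{\kappa_\ell}{\kappa_m}\,n^{2(m-\ell)}.
\]
Thus $W_{m-1}=W_m$, and every other $W_\ell$ is $O(n^{-2}W_m)$. Up to a positive factor independent of $E$ and $s$, the determinant \eqref{eq:sum} therefore equals
\begin{equation}\label{eq:two}
 X_{m-1}Z^{(1)}_{r-m+1}Z^{(2)}_{m-1}+X_mZ^{(1)}_{r-m}Z^{(2)}_m+o(1).
\end{equation}

The numbers $X_\ell$ are real and do not depend on $E$ or $s$. They are nonzero. Indeed, $D_\ell(\psi,\varphi)\ne0$ by Proposition \ref{prop:nonvan}(a). Also $D_\ell(\bv,\bv)\ne0$, because by Rolle's theorem a nonzero function $Q_1(\alpha)+Q_2(\alpha)e^{\alpha(z_2-z_1)}$, with polynomials of degrees $\deg Q_1<r-\ell$ and $\deg Q_2<\ell$, has fewer than $r$ real zeros.

To compare signs, take $E=[t,\infty)$ with $z_1<t<z_2$. By \eqref{eq:ratio} and \eqref{eq:two}, a real multiple of $\cE_n(\ba;E;s)$ converges to $X_{m-1}(1-s)^{m-1}+X_m(1-s)^m$. The coefficients in \eqref{eq:gen} are nonnegative, so $X_{m-1}$ and $X_m$ have the same sign. Since $\varepsilon_{m-1}/\varepsilon_m=(-1)^{r-m}$ in Theorem \ref{thm:jump}, this also proves the assertions on signs in Remark \ref{rmk:sign}.

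We may now divide \eqref{eq:two} by its value at $s=0$:
\[
 \bar\cE_n(\ba;E;s)\to\pr\,Z^{(1)}_{r-m+1}Z^{(2)}_{m-1}+(1-\pr)Z^{(1)}_{r-m}Z^{(2)}_m,\qquad \pr=\frac{|X_{m-1}|}{|X_{m-1}|+|X_m|}=\pr(\psi,\varphi)\in(0,1).
\]
Together with Lemma \ref{lem:basic}(c), this gives the four stated formulas.

The number $\pr(\psi,\varphi)$ does not depend on the basis of $\cW$. If $N=0$, the basis in Proposition \ref{prop:nonvan} gives the weights stated in the theorems. In general, the rows $A$ defining $\cW(\Omega)$ form the kernel of a matrix that is continuous in $\Omega$ and has constant rank. So $\pr=\pr(\Omega)$ is a continuous function from the torus to $(0,1)$, and the formulas hold along the full sequence with the weight $\pr(n\Omega^V)$. This proves Remark \ref{rmk:multi}. \qed

\section{Proof of Theorem \ref{thm:cont}: the continuous transition}\label{sec:cont}

In this section $E=I_n^T$. We use \eqref{eq:split} with $c=\re-M/\tau$, where $M\ge1+|T|$ is a constant. The constants implied by $\prec$ do not depend on $M$, provided that $n$ is large in terms of $M$.

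\subsection{A basis adapted to the edge}

Expand a row of two functions, analytic at $\re$, in powers of $f$. Its \emph{jet} is the list of the first $\lceil r/2\rceil$ coefficients of the first entry and the first $\lfloor r/2\rfloor$ coefficients of the second. If $A\bN\in\cW$ and $A\bE$ has zero jet, then
\[
 A\bN=A\bE f^{-\sigma_3/4}\bB=O(|z-\re|^{r/2-1/4}),
\]
so $A=0$ by Proposition \ref{prop:nonvan}(b). Hence the jets of the rows $A_{j,n}\bE_n$ converge to a basis of $\R^r$. It follows that, for large $n$, any fixed jet is the jet of $A\bE_n$ for some $A\bp\in\cQ$, where $A$ has bounded coefficients.

For $0\le i<r$ let $\mathbf d_i=(1,0)$ if $i$ is even and $\mathbf d_i=(0,1)$ if $i$ is odd. Choose $A$ so that $A\bE_n$ has the jet of $f^{\lfloor i/2\rfloor}\mathbf d_i$. Since $f=n^{-2/3}\eta$, Taylor's theorem gives
\[
 n^{i/3-1/6}A\bE_nn^{\sigma_3/6}=\eta^{\lfloor i/2\rfloor}\mathbf d_i+O(n^{-1/3}(1+|\eta|)^r)\qquad\text{in }U.
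\]
By the Airy equation, $\Ai^{(j)}$ is the $j$th term of the list $\Ai,\Ai',\eta\Ai,\eta\Ai',\dots$, counted from $0$, plus a linear combination of the earlier terms. Taking the same combinations and using (C), we obtain a basis $q_0,\dots,q_{r-1}$ of $\cQ$ such that
\begin{equation}\label{eq:qedge}
 q_jw^{1/2}\to\Ai^{(j)}(\xi)\ \text{ for fixed }\xi,\qquad q_j\prec e^{ng}\ \text{ on }\cR,\qquad \cC q_j\prec e^{-ng}\ \text{ on }\Sigma_c .
\end{equation}
Outside $U$, the two bounds hold because the rows $A$ now have coefficients of size $O(n^C)$.

Regard $\hat P_j:=P_jw^{1/2}$ as a function of $\xi$, and let $\chi$ now denote $\chi_{[T,\infty)}$. By \eqref{eq:qedge} and \eqref{eq:decay}, $q_jw^{1/2}\to\Ai^{(j)}$ in $L^2(T,\infty)$. By \eqref{eq:Peq} and Lemma \ref{lem:basic}, $\hat P_j$ converges in $L^2(T,\infty)$, and then pointwise on $\R$, to the solution $\sP_j$ of
\begin{equation}\label{eq:Plim}
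 \sP_j=\Ai^{(j)}+sK_{\Ai}\chi\sP_j .
\end{equation}
In particular $\|\chi_EP_j\|=O(\tau^{-1/2})$. Inserting this in \eqref{eq:CS}, and then using \eqref{eq:dress} and Lemma \ref{lem:basic}(b), we find
\begin{equation}\label{eq:Pedge}
 e^{-ng}P_j\prec1\ \text{ on }\cR,\qquad e^{ng}\cC_\nu P_j\prec1\ \text{ on }\Sigma_c .
\end{equation}
By \eqref{eq:Plim}, $\sP_j$ grows at most polynomially at $-\infty$ and decays faster than any exponential at $+\infty$.

\subsection{Evaluation of $L_j(a;s)$}

Let $a=a_c+\beta\alpha n^{-1/3}$, with $\alpha$ in a compact subset of $\C$, and let $\Lambda_n:=a\re-\frac12V(\re)$. Then
\[
 n(\bH(z;a)-\Lambda_n)=\alpha\xi+h_+(\xi),\qquad n(\bG(z;a)-\Lambda_n)=\alpha\xi+h_-(\xi),
\]
where $h_+:=n(\bH(z;a_c)-\bH(\re;a_c))$ and $h_-:=n(\bG(z;a_c)-\bG(\re;a_c))$. Since $a_c=\frac12V'(\re)$, in $U$ we have
\[
 h_\pm=\pm n\theta+O(n|z-\re|^2)=\pm\tfrac23\xi^{3/2}\big(1+O(|z-\re|^{1/2})\big).
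\]
Take $U$ small and $n$ large. We claim that $\Re h_+\le1$ on the part $|\Im\xi|\le M$ of $\Sigma_c$, that $\Re h_-\le1$ for $-M\le\xi\le0$, and that
\begin{equation}\label{eq:hbound}
 \Re h_\pm\le-\delta|\xi|\min(|\xi|^{1/2},n^{1/3})
\end{equation}
on the rest of $\Sigma_c$ and of $[c,\infty)$ respectively.

Inside $U$ this follows from the expansion of $h_\pm$. Indeed, $\Re\xi^{3/2}\le0$ for $\frac\pi2\le|\arg\xi|\le\pi$, with equality on the negative axis, and $\Re\xi^{3/2}\le-|\xi|^{3/2}/\sqrt2$ for $\frac\pi2\le|\arg\xi|\le\frac{3\pi}4$. On $\Sigma_c\setminus U$ it follows from the remarks after \eqref{eq:split} and continuity, as $c\to\re$. On $[c,\infty)\setminus U$ it holds because $\Xi(a_c)=0$ and $a_c\notin\cJ$, so that $\re$ is the only maximizer of $\bG(\cdot\,;a_c)$, and because $\bG(x;a_c)/x\to-\infty$.

Multiply \eqref{eq:split} by $\tau e^{-n\Lambda_n}$ and integrate in the variable $\xi$. The bounds just proved and \eqref{eq:Pedge} have three consequences.
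\begin{enumerate}[label=(\roman*)]
\item For fixed $M$, both terms are bounded uniformly in $n$, $\alpha$ and $s$.
\item For real $\alpha>0$, the first term is at most $CM^Ce^{-\alpha M}$ in modulus, since $\Re\xi\le-M$ on $\Sigma_c$.
\item The second term tends to $\int_{-M}^\infty e^{\alpha\xi}(1-s\chi)\sP_j\,d\xi$, by dominated convergence.
\end{enumerate}
Letting $n\to\infty$ and then $M\to\infty$, we get for $\alpha>0$
\[
 \tau e^{-n\Lambda_n}L_j(a;s)\to\int_\R e^{\alpha\xi}(1-s\chi)\sP_j\,d\xi=\int_\R e^{\alpha\xi}\big(\Ai^{(j)}-s(1-K_{\Ai})\chi\sP_j\big)\,d\xi .
\]
For $\alpha>0$ we have $\int_\R e^{\alpha\xi}\Ai(\xi)d\xi=e^{\alpha^3/3}$. By \eqref{eq:Cu}, this implies $(1-K_{\Ai})e^{\alpha\xi}=e^{\alpha^3/3}C_{-\alpha}$. Therefore
\begin{equation}\label{eq:Llimit}
 \tau e^{-n\Lambda_n}L_j(a;s)\to e^{\alpha^3/3}\,l_j(-\alpha),\qquad l_j(u):=u^j-s\int_T^\infty\sP_jC_u\,d\xi .
\end{equation}
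Both sides are holomorphic in $\alpha\in\C$ and $|s|<s_0$. By (i) and Vitali's theorem, \eqref{eq:Llimit} holds for all $\alpha$, locally uniformly in $s$. At $s=0$ we have $\det[l_j(u_k)]=\Delta(u)\ne0$ for distinct $u_k$. After decreasing $s_0$ slightly, \eqref{eq:ratio} gives
\begin{equation}\label{eq:critlimit}
 \cE_n(\ba;I_n^T;s)\to F_0(T;s)\,\frac{\det[l_{j-1}(u_k)]_{j,k=1}^r}{\Delta(u)},\qquad u_k=-\alpha_k .
\end{equation}

\subsection{Identification of the limit}\label{sec:Airydet}

Substitute $\xi=T+y$, so that all functions live on $y>0$, and let $(\cdot,\cdot)$ be the bilinear pairing there. At fixed $y$ we have $\partial_TK_{\Ai}=-\Ai\otimes\Ai$, and $(\partial_T+u)C_u=\Ai$ by \eqref{eq:Cu}. Differentiating \eqref{eq:Plim} gives $\partial_T\sP_j=\sP_{j+1}-s(\Ai,\sP_j)\sP_0$. Hence
\[
 (\partial_T+u)l_j=u^{j+1}-s(\sP_{j+1},C_u)+s^2(\Ai,\sP_j)(\sP_0,C_u)-s(\sP_j,\Ai)=l_{j+1}-s(\Ai,\sP_j)\,l_0 .
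\]
By induction, $l_j$ equals $(\partial_T+u)^jl_0$ plus a combination of the $(\partial_T+u)^il_0$ with $i<j$, whose coefficients do not depend on $u$. So $\det[l_{j-1}(u_k)]=\det[(\partial_T+u_k)^{j-1}l_0(u_k)]$. Since $l_0(u)=F_1(T;u;s)/F_0(T;s)$, the limit \eqref{eq:critlimit} is $F_r(T;u_1,\dots,u_r;s)$. \qed

\section{The non-vanishing property: proof of Proposition \ref{prop:nonvan}}\label{sec:nonvan}

Let $(\varphi,\tphi)\in\cW$. In case (a) let $\Pi$ be the monic polynomial formed from $r$ zeros of $\varphi\tphi$ in $(\re,\infty)$. In case (b) let $\Pi=(z-\re)^r$. By \eqref{eq:jumpN}, the product $\varphi\tphi$ has no jump on the gaps. On $J$ we have $\tphi_+=-2\pi i\varphi_-$, $\tphi_-=2\pi i\varphi_+$ and $\varphi_-=\overline{\varphi_+}$, so
\[
 (\varphi\tphi)_+-(\varphi\tphi)_-=-4\pi i|\varphi_+|^2 .
\]
The function $\varphi\tphi/\Pi$ is analytic off $\bar J$, and it is $O(|z-b|^{-1/2})$ at each endpoint $b$. At infinity it is $O(z^{-2})$, because $\varphi=O(z^{-1})$ and $\tphi=O(z^{r-1})$. Its integral around $\bar J$ therefore vanishes, that is,
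\[
 \int_J\frac{|\varphi_+(x)|^2}{\Pi(x)}\,dx=0 .
\]
The polynomial $\Pi$ has constant sign on $J$. Hence the boundary values of $\varphi$ and $\tphi$ vanish on $J$, and both functions are zero.

Evaluation of $\varphi$ at $r$ points of $(\re,\infty)$ is thus injective on $\cW$, so $\dim\cW\le r$. On the other hand, $A$ has $2r$ real coefficients, and $\varphi(\infty)=0$ amounts to $r$ real linear conditions. So $\dim\cW=r$.

Finally let $N=0$. On $J$ we have $\gamma_+=-i\gamma_-$ and $\rho_+=1/\rho_-$. By \eqref{eq:M}, this gives $(\mathcal M_j)_+=-i(\tilde{\mathcal M}_j)_-$ and $(\tilde{\mathcal M}_j)_+=-i(\mathcal M_j)_-$. Hence $(\mathcal M_j,2\pi\tilde{\mathcal M}_j)\bN^{-1}$ has no jump. It is $O(|z-b|^{-1/2})$ at the endpoints, $O(z^{j-1})$ at infinity, and real on $(\re,\infty)$. So it is a row of real polynomials of degree less than $r$. Since $\mathcal M_j$ has a zero of order exactly $j$ at infinity, these $r$ pairs belong to $\cW$ and are independent. \qed

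\section{Proof of Proposition \ref{prop:alg} and Theorem \ref{thm:alg}}\label{sec:alg}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Consider the two lists of $d$ functions
\[
 (f_i):=(p_0,\dots,p_{d-r-1},q_1,\dots,q_r),\qquad (h_i):=(p_0,\dots,p_{d-r-1},e^{na_1x},\dots,e^{na_rx}).
\]
By the Harish-Chandra--Itzykson--Zuber formula, the eigenvalue density of \eqref{eq:model} is proportional to $\det[f_i(\lambda_j)]\det[h_i(\lambda_j)]\prod_jw(\lambda_j)$. By Andr\'eief's identity,
\[
 \cE_d(\ba;E;s)=\frac{\det[\langle f_i,h_j\rangle_\nu]}{\det[\langle f_i,h_j\rangle]},
\]
and the denominator is nonzero. For $P,Q\in\cP_d$ we have $\langle P,Q\rangle_\nu=\langle S_dP,Q\rangle$. The case $r=0$ therefore gives $\cE_d(E;s)=\det S_d$. This is the stated Fredholm determinant, by the identity $\det(1-XY)=\det(1-YX)$.

The $f_i$ form a basis of $\cP_d$. Replacing them by $S_d^{-1}f_i$ in the numerator thus divides it by $\det S_d$. Since $\langle S_d^{-1}f_i,p_l\rangle_\nu=\langle f_i,p_l\rangle$, both matrices are then block triangular, with an identity block of size $d-r$. The remaining diagonal blocks are the two matrices in \eqref{eq:ratio}.
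\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $P_j:=S_{n-j+1}^{-1}p_{n-j}$. Proposition \ref{prop:alg} with rank one and $d=n-j+1$ says that
\[
 \langle P_j,e^{na_kx}\rangle_\nu=\Gamma_{n-j}(a_k)\,\bar\cE_{n-j+1}(a_k;E;s).
\]
Put $q_j:=S_nP_j$. Then $K_{n-j+1}q_j=S_{n-j+1}P_j=p_{n-j}$. So $q_j$ equals $p_{n-j}$ plus a combination of $p_{n-j+1},\dots,p_{n-1}$. The $q_j$ are therefore a basis of $\cQ$ for $d=n$, and $\det[\langle q_j,e^{na_kx}\rangle]=\det[\Gamma_{n-j}(a_k)]$. Formula \eqref{eq:ratio} for this basis is the theorem.
\end{proof}

\end{document}
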